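\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\EH}{\mathbb E_{\mathrm{Haar}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\bX}{\mathbf X}
\newcommand{\sw}{\mathsf s}
\newcommand{\hf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
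\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A refined random matrix model for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a random entire function that models the Riemann zeta function near height $T$. It is the characteristic polynomial of a unitary matrix coupled to a random Euler product over the rational primes, so it has a functional equation and its zeros lie on the critical line. We prove that its shifted moments and its averages of ratios, with any number of factors, satisfy the CFKRS and ratios conjectures with an error smaller than every power of $1/\log T$. Its zeros have the Bogomolny--Keating pair correlation, and its non-integer moments have the complete asymptotic expansion predicted for zeta. The construction also works for symplectic and orthogonal families. This answers a question of Gonek, Hughes and Keating, and solves the number field problem posed by Sawin with the error term he asked for.
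\end{abstract}
\maketitle

\section{Introduction}

The zeta function has two classical probabilistic models: a random Euler product, and the characteristic polynomial of a random unitary matrix. We recall both and couple them. We then show that the resulting random function satisfies the moment and ratios conjectures with all their lower order terms.

Let the $\xi(p)$, for $p$ prime, be independent and uniform on the unit circle. Put $\zeta_\xi(s)=\prod_p(1-\xi(p)p^{-s})^{-1}$. Its logarithm is $\sum_n a(n)n^{-s}$, where $a(p^m)=\xi(p)^m/m$ and $a(n)=0$ unless $n$ is a prime power.

Let $T$ be large and $\cL=\log(T/2\pi)$. Choose any $U$ with $(\log\cL)^2\le U\le\cL^{1/200}$, and set
\[ N=\lceil U^2\cL\rceil,\qquad \lambda=\cL/N,\qquad K=\lceil 2U/\lambda\rceil. \]
For $M\in U(N)$ let $Z_M(s)=\det(I-e^{-\lambda(s-1/2)}M)$. Writing $\bar f(s)$ for $\overline{f(\bar s)}$, we have
\begin{equation}\label{fe} Z_M(s)=\det(-M)\,(T/2\pi)^{1/2-s}\,\bar Z_M(1-s). \end{equation}
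The zeros of $Z_M$ lie on the critical line and have density $\cL/2\pi$. For $\Re w>0$,
\[ \log Z_M(\hf+w)=\sum_{j\ge1}\frac{b_j}{\sqrt j}e^{-j\lambda w},\qquad b_j=-\frac{\operatorname{tr}M^j}{\sqrt j}. \]

The frequencies in $\log Z_M$ are the numbers $j\lambda$, and those in $\log\zeta_\xi$ are the numbers $\log n$. To compare them we interpolate. For $1\le j\le K$ let
\[ Y_j=\sqrt j\sum_n\frac{a(n)}{\sqrt n}\,\phi\Bigl(j-\frac{\log n}{\lambda}\Bigr),\qquad \phi(x)=\frac{\sin\pi x}{\pi x}e^{-\pi\lambda x^2}. \]
Put $y=Y$ if $|Y_j|\le K$ for all $j$, and $y=0$ in the very unlikely contrary case. Finally let $\rho(u)=\exp(-e^{u-U})$ and $\rho_j=\rho(j\lambda)$.

\begin{definition}\label{model}
Sample $\xi$. Then sample $M\in U(N)$ with density, relative to Haar measure, proportional to
\[ \exp\Bigl(-\sum_{j=1}^K\frac{|\rho_jb_j-y_j|^2}{1-\rho_j^2}\Bigr). \]
Our model for $s\mapsto\zeta(s+it)$, with $t$ random near $T$, is $Z=Z_M$.
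\end{definition}

Throughout, $\cE=\exp(-cU/\log U)$, where $c>0$ is an absolute constant that may decrease from line to line. Thus $\cE$ is smaller than every power of $1/\cL$, and such powers can be absorbed into it. Implied constants never depend on $T$, $U$ or the shifts.

\subsection{Ratios, moments and zeros}

For finite lists $A,A',B,B'$ of complex numbers, put
\[ R(f)=\frac{\prod_{\alpha\in A}f(\hf+\alpha)\prod_{\alpha'\in A'}\bar f(\hf+\alpha')}{\prod_{\beta\in B}f(\hf+\beta)\prod_{\beta'\in B'}\bar f(\hf+\beta')}. \]
When all the real parts are positive, let $\cR(A,A';B,B')$ be the expectation of $R(\zeta_\xi)$, computed prime by prime. It is a ratio of values of $\zeta$ times an Euler product that converges for real parts greater than $-1/4$, and this continues it meromorphically.

A \emph{swap} is a pair $\sw=(S,S')$ of sublists of $A$ and $A'$ of equal length. Write $\Sigma\sw$ for the sum of the entries of $S$ and $S'$, and put $A_\sw=(A\setminus S)\cup(-S')$ and $A'_\sw=(A'\setminus S')\cup(-S)$. The ratios conjecture \cite[Conjecture 5.1]{CFZ} predicts that the local average of $R(\zeta(\cdot+it))$ at height $T$ is
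\[ \operatorname{MT}=\sum_\sw e^{-\cL\Sigma\sw}\,\cR(A_\sw,A'_\sw;B,B'). \]
The poles of the summands at coincidences in $A\cup(-A')$ cancel in the sum \cite[\S2.5]{CFKRS}.

\begin{theorem}\label{ratios}
Fix $C_0\ge1$. Let $A,A',B,B'$ each have at most $C_0$ entries, with imaginary parts in $[-U,U]$. Suppose that $|\Re\alpha|\le C_0/\cL$ on $A\cup A'$ and $\cL^{-C_0}\le\Re\beta\le1$ on $B\cup B'$. Then
\[ \E\,R(Z)=\operatorname{MT}+O_{C_0}(\cE). \]
In particular, for every positive integer $k$ we have $\E|Z(\hf)|^{2k}=P_k(\cL)+O_k(\cE)$, where $P_k$ is the moment polynomial of degree $k^2$ from \cite{CFKRS}.
\end{theorem}

The last assertion is the case of no denominators and zero shifts. The denominators give access to the zeros $\hf+i\gamma$ of $Z$, which are almost surely simple. Let
\[ J(z)=\Bigl(\frac{\zeta'}{\zeta}\Bigr)'(1+z)-\sum_p\Bigl(\frac{\log p}{p^{1+z}-1}\Bigr)^2+e^{-\cL z}\zeta(1+z)\zeta(1-z)\prod_p\Bigl(1-\frac{(1-p^{-z})^2}{(p-1)^2}\Bigr). \]

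\begin{corollary}\label{pairs}
Let $F(x,x')$ be holomorphic for $|\Im x|,|\Im x'|\le1$ and bounded there by $e^{-|x|-|x'|}$. Then
\[ \E\sum_{\gamma\ne\gamma'}F(\gamma,\gamma')=\frac1{4\pi^2}\iint_{\mathbb R^2}F(x,x')\bigl(\cL^2+2\Re J(ix-ix')\bigr)\,dx\,dx'+O(\cE). \]
\end{corollary}

This is the formula of Bogomolny and Keating \cite{BK96} for the pair correlation of the zeros of zeta.

The sum over swaps has no meaning for non-integer moments, but the model does. Let $g_k=G(1+k)^2/G(1+2k)$, where $G$ is the Barnes function. In \cite{CFKRS2} the coefficient $\mathfrak c_i(k)$ of $x^{k^2-i}$ in $P_k(x)$ is written in a form that makes sense for all real $k>0$, and it is proposed that these coefficients also govern non-integer moments. We give the formula in \eqref{ci}. The first coefficient is the Keating--Snaith constant.

\begin{theorem}\label{real}
For every real $k>0$ and every integer $m\ge1$,
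\[ \E|Z(\hf)|^{2k}=\sum_{i<m}\mathfrak c_i(k)\,\cL^{k^2-i}+O_{k,m}(\cL^{k^2-m}). \]
\end{theorem}

\subsection{Other families of $L$-functions}\label{families}

We describe a self-dual family by the following data.
\begin{itemize}
\item A type $\epsilon$, equal to $1$ (symplectic) or $-1$ (orthogonal).
\item Uniformly bounded real random variables $a(p^m)$, independent at distinct primes, with
\[ \E a(p)\ll p^{-1},\qquad \E a(p)^2=1+O(p^{-1/2}),\qquad \E a(p^2)=\epsilon/2+O(p^{-1/2}). \]
They are the coefficients of the logarithm of a random Euler product.
\item The factor $\mathcal X(w)=\pm e^{-\cL w}\Gamma_\infty(-w)/\Gamma_\infty(w)$ in the functional equation $L(\hf+w)=\mathcal X(w)L(\hf-w)$. Here $\Gamma_\infty$ is a fixed product of functions $\Gamma(r+w/2)$ with $r\ge1/4$, the sign is $+$ if $\epsilon=1$, and $\cL$ is large.
\end{itemize}
Quadratic Dirichlet characters give an example with $\epsilon=1$: take $a(p^m)=\xi(p)^m/m$, where $\xi(p)$ is $0$ with probability $1/(p+1)$ and otherwise a uniform sign. Newforms of fixed weight and sign and large prime level give examples with $\epsilon=-1$, using either the Sato--Tate or the Plancherel measures. Define $R$ and $\cR(A;B)$ as above, with no conjugate factors.

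\begin{theorem}\label{selfdual}
Given these data, let $Z$ be the random function constructed in \S\ref{sec-sd} from a symplectic or orthogonal matrix. Its zeros lie on the critical line, and for $A,B$ as in Theorem \ref{ratios},
\[ \E\,R(Z)=\sum_{S\subset A}\ \prod_{\alpha\in S}\mathcal X(\alpha)\cdot\cR\bigl((A\setminus S)\cup(-S);B\bigr)+O(\cE). \]
The implied constant depends on $C_0$ and the family.
\end{theorem}

The main term is again the prediction of the recipe in \cite{CFZ}.

\subsection{Prior work}

Keating and Snaith \cite{KS} modelled zeta by a Haar-random characteristic polynomial, and inserted the arithmetic factor of the moments by hand. Gonek, Hughes and Keating \cite{GHK} explained that factor by multiplying a random matrix term by an independent partial Euler product; see also Heap \cite{Heap}. Their model gives the leading coefficient of $P_k$, and they asked whether it could be extended to give the others. Other links between random Euler products and random matrices appear in \cite{SW,Mine}.

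The lower order terms come from the heuristic recipes of \cite{CFKRS,CFZ}. Conrey and Snaith \cite{CS07,CS08} deduced the correlations of the zeros from the ratios conjecture. Bogomolny and Keating \cite{BK13} obtained the pair and triple correlations heuristically, by inserting a zero density determined by the small primes into the sine kernel and averaging over the primes. Our model is in the same spirit.

The closest work is that of Sawin \cite{Sawin}. Over $\mathbb F_q[u]$ he reweights Haar measure using the density of the first coefficients of a random Euler product. For $q>11$ he recovers a number of lower order terms of the moments that depends on $q$, and he conjectures an error smaller than every power of $N$. He notes that no random holomorphic function was known to have the moments predicted for zeta. He poses the problem of finding a number field model that satisfies the analogue of his theorem or, ideally, of his conjecture. He also asks about ratios and about other families. Two ingredients of Definition \ref{model} are his suggestions: a matrix of size larger than $\log T$, and a Gaussian penalty on the difference of the two logarithms.

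\subsection{Motivation and limitations}

Let $X_1,X_2,\dots$ be independent standard complex Gaussians. If the $b_j$ were exactly distributed as the $X_j$ under Haar measure, Definition \ref{model} would give $b_j$ the law of $\rho_jy_j+(1-\rho_j^2)^{1/2}X_j$. So the primes dictate the frequencies well below $U$, and those well above $U$ are left to the matrix. We do not ask for exact agreement, which Sawin observes is incompatible with \eqref{fe}. The sum over swaps already appears before we average over $\xi$; see \eqref{quenched}. This gives the intermediate step of the recipe a probabilistic meaning.

Our theorems concern the model, and prove nothing about $\zeta$ itself. The error $\cE$ does not save a power of $T$, as the conjectures for $\zeta$ do. Also, $Z$ is periodic, so it describes only a window of the critical line, although the length of that window grows with $T$.

\subsection{Proof sketch}

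Under Haar measure, a ratio $R$ pairs with low degree polynomials in the $b_j$ exactly as a sum of Gaussian measures with complex means does, with one Gaussian for each swap. Our weight is far from a low degree polynomial, since it pins some $b_j$ to within about $e^{-U/2}$. But it is a superposition of characters of controlled total mass, so it suffices to compare Fourier transforms in the supremum norm.

At small frequencies the comparison follows from Taylor's theorem. At large frequencies the Fourier transform is a product of cosines of the angles between two subspaces, and we show that these subspaces are far apart. Sharper estimates for $R=1$ are in \cite{JL,CJ}. A sampling formula then turns the $Y_j$ back into an Euler product, and the classical zero-free region shows that the Gaussian modes above $U$ can stand in for the missing primes. For real moments we replace the sum over swaps by an expansion in Schur functions, which can be interpolated in $k$.

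\section{Random Euler products}

For large $T$ we have $\lambda\le U^{-2}$, $2U^3\le K\le3U^3\le N^{1/64}$ and $1-\rho_j^2\ge e^{-U}$. Put
\[ \cD=\{w:\ -1/U\le\Re w\le1,\ |\Im w|\le2U\}. \]

\subsection{Sampling}
The two lemmas here also hold for the coefficients $a(n)$ of \S\ref{families}, with the same proofs.

\begin{lemma}\label{trunc} We have $\mathbb P(y\ne Y)\ll e^{-U^2}$. \end{lemma}
\begin{proof}
We have $|\phi(j-\lambda^{-1}\log n)|\le e^{-(\log n-j\lambda)^2}$. For $m=1,2$ the sums $\sum_pp^{-1}e^{-(m\log p-u)^2}$ are bounded uniformly in $u$. Hence $Y_j/\sqrt j$ is $O(1)$ plus a sum over primes of independent centered variables, whose squared suprema have bounded sum. Hoeffding's inequality gives $\mathbb P(|Y_j|>K)\ll e^{-c'K}$ for some $c'>0$. Now sum over $j$.
\end{proof}

The next lemma is a form of the sampling theorem with a Gaussian multiplier; compare \cite{SS}.

\begin{lemma}\label{sampling} For $w\in\cD$ and every value of $\xi$,
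\[ \sum_{j\le K}\frac{\rho_jY_j}{\sqrt j}e^{-j\lambda w}=\sum_n\frac{a(n)\rho(\log n)}{n^{1/2+w}}+O(e^{-U}). \]
\end{lemma}
\begin{proof}
Let $f(u)=\rho(u)e^{-uw}$ and $\tilde f(u)=\sum_{j=1}^Kf(j\lambda)\phi(j-u/\lambda)$. We must bound $\sum_{n\ge2}n^{-1/2}|f-\tilde f|(\log n)$. For $u>3U$ both $f(u)$ and $\tilde f(u)$ are $O(e^{-2u})$. So it suffices to show that $f(u)-\tilde f(u)\ll e^{-U^2/2}$ for $\log2\le u\le3U$.

In this range we may extend the sum defining $\tilde f$ to all $j\in\mathbb Z$. The terms $j\le0$ contribute $\ll e^{-\pi(\log2)^2/\lambda}\le e^{-U^2}$, and the terms $j>K$ are negligible because $\rho(2U)=\exp(-e^U)$. By continuity we may assume that $u\notin\lambda\mathbb Z$. The function
\[ v\longmapsto\frac{\sin(\pi u/\lambda)\,f(v)\,e^{-\pi(v-u)^2/\lambda}}{(v-u)\sin(\pi v/\lambda)} \]
has residue $f(u)$ at $u$ and residue $-f(j\lambda)\phi(j-u/\lambda)$ at $j\lambda$. On the lines $v=x\pm i/2$ we have $|f(v)|\le e^{U+|x|}$ and $|\sin(\pi v/\lambda)|\gg e^{\pi/2\lambda}$, and the Gaussian has modulus $e^{\pi/4\lambda-\pi(x-u)^2/\lambda}$. So the sum of the residues is $\ll e^{4U-\pi/4\lambda}\ll e^{-U^2/2}$.
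\end{proof}

\subsection{Exponential moments}
Define
\[ \Psi(z)=\log\bigl(\zeta(1+z)(1-e^{-\lambda z})\bigr)-\sum_p\sum_{m\ge2}\frac{p^{-m(1+z)}}m. \]
For $\Re z>0$ this equals $\sum_pp^{-1-z}-\sum_{j\ge1}e^{-j\lambda z}/j$. By the classical zero-free region and the bounds for $\log\zeta$ in it \cite[Theorems 6.6 and 6.7]{MV}, there is an absolute $c_1>0$ such that $\Psi$ is holomorphic and $O(\log U)$ for $-c_1/\log U\le\Re z\le3$ and $|\Im z|\le6U$.

\begin{lemma}\label{pnt} Let $\psi(u)$ be $\rho(u)^2$ or $\rho(2u)$. For $z\in\cD+\cD$,
\[ \sum_p\frac{\psi(\log p)}{p^{1+z}}-\sum_{j\ge1}\frac{\psi(j\lambda)}je^{-j\lambda z}=\Psi(z)+O(\cE). \]
The terms with $j>K$ in the first case, or $2j>K$ in the second, may be omitted.
\end{lemma}
\begin{proof}
Write $\psi(u)=\exp(-ae^{bu-U})$, with $(a,b)=(2,1)$ or $(1,2)$. By Mellin inversion the left side is
\[ \frac1{2\pi i}\int_{\Re s=1/2}\Gamma(s)(e^U/a)^s\,\Psi(z+bs)\,ds. \]
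The part with $|\Im s|>U$ is $O(e^{-U/2})$ by Stirling's formula. Move the rest to $\Re s=-c_1/(3\log U)$. The pole at $s=0$ gives $\Psi(z)$, and the new contour gives $O(\cE)$. The last claim follows from the decay of $\rho$.
\end{proof}

Let $\sigma,\sigma'$ be complex measures on $\cD$ of total variation $O(1)$. Put $\hat\sigma(u)=\int e^{-uw}d\sigma(w)$, so that $\hat\sigma(u)\ll e^{u/U}$ for $u\ge0$. Set
\begin{equation}\label{cj} c_j=\hat\sigma(j\lambda)/\sqrt j,\qquad c'_j=\hat\sigma'(j\lambda)/\sqrt j. \end{equation}
Then $\sum_{j\le K}(|c_j|^2+|c'_j|^2)\ll\log K$. Also set
\[ S_p=\sum_{m\ge1}\frac{a(p^m)\hat\sigma(m\log p)+\overline{a(p^m)}\hat\sigma'(m\log p)}{p^{m/2}},\qquad q_p=\frac{\hat\sigma(\log p)\hat\sigma'(\log p)}p. \]
Expanding the exponential to second order gives $e^{-q_p}\E e^{S_p}=1+O(p^{-5/4})$. So we may define
\[ H(\sigma,\sigma')=\exp\Bigl(\iint\Psi(w+w')\,d\sigma(w)\,d\sigma'(w')\Bigr)\prod_pe^{-q_p}\E e^{S_p}, \]
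and $H\ll U^{O(1)}$.

\begin{proposition}\label{arith} We have
\[ \E\exp\sum_{j\le K}\bigl(\rho_jc_jy_j+\rho_jc'_j\bar y_j-\rho_j^2c_jc'_j\bigr)=H(\sigma,\sigma')+O(\cE). \]
\end{proposition}
\begin{proof}
Define $\tilde S_p,\tilde q_p$ like $S_p,q_p$, with $\hat\sigma,\hat\sigma'$ replaced by $\rho\hat\sigma,\rho\hat\sigma'$. Integrating Lemma \ref{sampling}, and its analogue for $\bar Y$, gives
\[ \sum_{j\le K}\rho_j(c_jY_j+c'_j\bar Y_j)=\sum_p\tilde S_p+O(e^{-U}). \]
We have $\E|e^{\tilde S_p}|^2=1+O(\rho(\log p)p^{-1+2/U})$, and the product of these is $U^{O(1)}$. By Cauchy--Schwarz and Lemma \ref{trunc}, we may therefore replace $y$ by $Y$ and discard the $O(e^{-U})$, at a cost of $O(\cE)$. By independence, what remains is
\[ \exp\Bigl(\sum_p\tilde q_p-\sum_{j\le K}\rho_j^2c_jc'_j\Bigr)\prod_pe^{-\tilde q_p}\E e^{\tilde S_p}. \]
By Lemma \ref{pnt}, the first exponent is $\iint\Psi(w+w')\,d\sigma\,d\sigma'+O(\cE)$. The factors of the product are again $1+O(p^{-5/4})$. Since $1-\rho(u)\le e^{(u-U)/4}$, each differs from $e^{-q_p}\E e^{S_p}$ by $O(e^{-U/4})$. Splitting at $p=e^{U/8}$ shows that the two products differ by $O(e^{-U/32})$.
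\end{proof}

\section{The weighted matrix}

\subsection{Exact formulas}
Give $b_j$ and $\bar b_j$ weight $j$. To a swap $\sw$ attach the measures
\[ \sigma=\sum_{\alpha\in A_\sw}\delta_\alpha-\sum_{\beta\in B}\delta_\beta,\qquad\sigma'=\sum_{\alpha'\in A'_\sw}\delta_{\alpha'}-\sum_{\beta'\in B'}\delta_{\beta'}, \]
and the sequences $c,c'$ given by \eqref{cj}. Let $\cY_\sw$ be the product of $(1-e^{-\lambda(w+w')})^{\mp1}$ over the atoms $w$ of $\sigma$ and $w'$ of $\sigma'$. The exponent is $-1$ if the two atoms have the same sign, and $+1$ otherwise. For positive real parts, $\cY_\sw=\exp\sum_{j\ge1}c_jc'_j$.

\begin{lemma}\label{exact}
Suppose that the entries of $A\cup(-A')$ are distinct modulo $2\pi i/\lambda$, and that $B,B'$ each have at most $N/2$ entries, all with positive real part. For a polynomial $\Phi$ of weight at most $N/2$,
\[ \EH\bigl[R(Z_M)\Phi(b,\bar b)\bigr]=\sum_\sw e^{-\cL\Sigma\sw}\,\cY_\sw\ \E\,\Phi(X+c',\bar X+c). \]
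\end{lemma}
\begin{proof}
For $\Phi=1$ this is the ratios theorem for $U(N)$ \cite[Theorem 4.1]{CFZ}, which allows up to $N$ denominators of each kind. Adjoin $m=\lfloor N/2\rfloor$ denominators $\det(I-x_aM)$ and $m$ denominators $\det(I-x'_aM^{-1})$, with $x_a,x'_a$ small. Put $s_j=-\sum_ax_a^j/\sqrt j$, and define $s'_j$ likewise. Then $R$ is multiplied by $\exp\sum(s_jb_j+s'_j\bar b_j)$, and $\cY_\sw$ is multiplied by
\[ \exp\sum(s_jc'_j+s'_jc_j+s_js'_j)=\E\exp\sum\bigl(s_j(X_j+c'_j)+s'_j(\bar X_j+c_j)\bigr). \]
Compare the terms of degree at most $m$ in $x$ and in $x'$. The result follows because $s_1,\dots,s_m,s'_1,\dots,s'_m$ are algebraically independent.
\end{proof}

\subsection{Oscillatory integrals}
For the rest of this section the group may be $U(N)$, $USp(N)$ or $SO(N)$, where $N$ is always the size of the matrices. Let $\theta_1,\dots,\theta_{N_0}$ be the free eigenangles. There are $N$ of them in $[0,2\pi]$ in the unitary case, and $\lfloor N/2\rfloor$ in $[0,\pi]$ otherwise.

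By the Weyl integration formula, the $\theta_a$ form the determinantal process of the orthogonal projection onto a space $E$ of dimension $N_0$; see \cite[Chapter 5]{KaS}. For $U(N)$, this is the space of polynomials in $e^{i\theta}$ of degree less than $N$. Otherwise it is the space of polynomials in $\cos\theta$ of degree less than $N_0$, multiplied by $\sin\theta$, $1$ or $\sin(\theta/2)$. Put $D_m(h)=\sin(mh/2)/(2\pi\sin(h/2))$. The kernel $\mathcal K(x,x')$ of the projection has modulus $|D_N(x-x')|$ in the unitary case. Otherwise it is $D_m(x-x')\pm D_m(x+x')$ with $m=N\pm1$.

For subspaces $E_1,E_2$ of dimension $N_0$, let $\Delta(E_1,E_2)$ be the sum of the squared sines of their principal angles. This is half the squared Hilbert--Schmidt distance between the two projections, so $\sqrt\Delta$ is a metric.

Let $r$ be bounded and nonzero almost everywhere, and put $R=\prod_ar(\theta_a)$. If $e_a$ is an orthonormal basis of $E$, then $\EH R=\langle\bigwedge re_a,\bigwedge e_a\rangle$. The norm of $\bigwedge re_a$ is the Haar $L^2$ norm $\|R\|_2$. So $|\EH R|$ is $\|R\|_2$ times the product of the cosines of the angles between $rE$ and $E$, and hence
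\begin{equation}\label{angles} |\EH R|\le\|R\|_2\,e^{-\Delta(rE,E)/2}. \end{equation}

\begin{lemma}\label{far}
Let $V$ be a real trigonometric polynomial of degree at most $K$, assumed even if the group is not unitary. If $Q=\min(\|V'\|_\infty,N)\ge16K$, then $1+\Delta(e^{iV}E,E)\gg Q/K$.
\end{lemma}
\begin{proof}
Put $f=e^{iV}$ and $V_1=\|V'\|_\infty$. Since $|f|=1$,
\[ \Delta(fE,E)=\frac12\iint|f(x)-f(x')|^2|\mathcal K(x,x')|^2\,dx\,dx'. \]
Bernstein's inequality gives $|V''|\le KV_1$. So, within distance $1/2K$ of a maximum of $|V'|$, the function $V'$ has constant sign and modulus at least $V_1/2$. Choose an interval $I$ of length $1/4K$ in this range. In the non-unitary cases we can take $I\subset[1/4K,\pi-1/4K]$, and then $|D_m(x+x')|\le K$ on $I^2$.

In all cases $|\mathcal K|^2\ge\frac12D_m(x-x')^2-K^2$ on $I^2$, where $|m-N|\le1$. The term $K^2$ costs at most $1$. As $2/Q\le|I|/2$, it suffices to show, for $x$ in the left half of $I$, that
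\[ \int_0^{2/Q}|f(x+h)-f(x)|^2D_m(h)^2\,dh\gg Q. \]

Suppose that $V_1\le N$, and restrict to $1/Q\le h\le2/Q$. There $\hf\le|V(x+h)-V(x)|\le2$ and $D_m(h)^2\gg Q^2\sin^2(mh/2)$. The mean of $\sin^2(mh/2)$ on this interval is $\gg1$, because $m\ge Q-1$. This gives the bound.

Suppose that $V_1>N$, and restrict to $h\le1/N$, where $D_m(h)\gg N$. The substitution $v=|V(x+h)-V(x)|$ gives
\[ \int_0^{1/N}|f(x+h)-f(x)|^2dh\ge\frac1{V_1}\int_0^{V_1/2N}|e^{iv}-1|^2dv\gg\frac1N. \qedhere \]
\end{proof}

\subsection{The effect of the weight}
We use real coordinates $\bb\in\mathbb R^d$. In the unitary case $d=2K$, and the coordinates are $\sqrt2\Re b_j$ and $\sqrt2\Im b_j$. Otherwise $d=K$, and they are $b_j-m_j$, where $m_j=\epsilon/\sqrt j$ for even $j$ and $m_j=0$ for odd $j$. Let $\bX$ be a standard Gaussian vector in $\mathbb R^d$, and put $n=\lfloor N^{1/4}\rfloor$. Since $2nK\le N^{1/2}$, the Haar moments of $\bb$ of order at most $2n$ equal those of $\bX$ \cite{DS,HR}.

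Dot products on $\mathbb C^d$ are bilinear. In the unitary case we identify a pair $(c,c')$ with the vector $\bc$ such that $\bc\cdot\bb=\sum_{j\le K}(c_jb_j+c'_j\bar b_j)$. Then $\bc\cdot\bc=2\sum c_jc'_j$, and translation by $\bc$ is $(b,\bar b)\mapsto(b+c',\bar b+c)$.

Let $\varrho_i$ be the number $\rho_j$ belonging to the $i$th coordinate. For $\by\in\mathbb R^d$ put
\[ W(\bb)=\prod_{i=1}^d(1-\varrho_i^2)^{-1/2}\exp\Bigl(\frac{\by_i^2}2-\frac{(\varrho_i\bb_i-\by_i)^2}{2(1-\varrho_i^2)}\Bigr),\qquad\E_\by R=\frac{\EH[RW]}{\EH[W]}. \]
If $\by$ is the coordinate vector of $y$, then $\E_\by$ is the conditional expectation given $\xi$ in Definition \ref{model}.

\begin{definition}
Fix a constant $C$. We say that $R=\prod_ar(\theta_a)$ is \emph{represented} by a complex measure $\omega$ on $\mathbb C^d$ if the following hold.
\begin{enumerate}
\item $\|R\|_2\le N^C$ and $\Delta(rE,E)\le C\log N$.
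\item $\omega$ has total variation at most $N^C$ and is supported on $|\bc|^2\le C\log N$.
\item $\EH[R\,\Phi(\bb)]=\int\E\,\Phi(\bX+\bc)\,d\omega(\bc)$ for all polynomials $\Phi$ of degree at most $n$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{condition}
If $R$ is represented by $\omega$ and $|\by|\le K^3$, then
\[ \E_\by R=\int\exp\sum_{i=1}^d\bigl(\varrho_i\bc_i\by_i-\hf\varrho_i^2\bc_i^2\bigr)\,d\omega(\bc)+O_C(e^{-N^{1/10}}). \]
\end{proposition}
\begin{proof}
Translating $\bX$ by $\bc$ amounts to multiplying its law by $e^{\bc\cdot\bX-\bc\cdot\bc/2}$. This function has $L^2$ norm at most $e^{2|\bc|^2}\le N^{2C}$. We claim that, for an absolute $c_2>0$ and uniformly in $\bw\in\mathbb R^d$,
\begin{equation}\label{fourier} \EH[Re^{i\bw\cdot\bb}]=\int\E\bigl[e^{i\bw\cdot\bX}e^{\bc\cdot\bX-\bc\cdot\bc/2}\bigr]d\omega(\bc)+O(e^{-c_2N^{7/64}}). \end{equation}

First let $|\bw|\le\sqrt n/11$. By (3), the Taylor polynomials of degree $n-1$ of the two exponentials $e^{i\bw\cdot\bb}$ and $e^{i\bw\cdot\bX}$ contribute equally. The remainders are at most $|\bw\cdot\bb|^n/n!$ and $|\bw\cdot\bX|^n/n!$. These have the same $L^2$ norm, which is at most $(\sqrt{2n}\,|\bw|)^n/n!\le e^{-n}$. Cauchy--Schwarz gives the claim.

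Now let $|\bw|>\sqrt n/11$. We show that both sides are small. The integrand on the right is $e^{i\bw\cdot\bc-|\bw|^2/2}$, of modulus at most $N^Ce^{-|\bw|^2/4}$. On the left, $\bw\cdot\bb$ is a constant plus $\sum_aV(\theta_a)$, where $V$ is as in Lemma \ref{far} and $\|V'\|_\infty\ge|\bw|$ by Parseval. Hence $\Delta(e^{iV}E,E)\gg\sqrt n/K\gg N^{7/64}$. Multiplication by $e^{iV}$ is unitary, so the triangle inequality gives
\[ \Delta(e^{iV}rE,E)\ge\hf\Delta(e^{iV}E,E)-\Delta(rE,E). \]
Applying \eqref{angles} to $e^{iV}r$ completes the proof of \eqref{fourier}.

A function $x\mapsto e^{-x^2/2v}$ is the Fourier transform of a probability measure. So $W$ is the Fourier transform of a complex measure of total variation at most $\prod(1-\varrho_i^2)^{-1/2}e^{|\by|^2/2}\le e^{2K^6}\le e^{2N^{6/64}}$. We may therefore replace the character by $W$ in \eqref{fourier}, after halving $c_2$.

The product of $W$ and the standard Gaussian density is the Gaussian density with means $\varrho_i\by_i$ and variances $1-\varrho_i^2$. Hence
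\[ \E\bigl[W(\bX)e^{\bc\cdot\bX-\bc\cdot\bc/2}\bigr]=\exp\sum_i\bigl(\varrho_i\bc_i\by_i-\hf\varrho_i^2\bc_i^2\bigr), \]
which is $O(e^{N^{1/16}})$ on the support of $\omega$. Taking $R=1$ and $\omega=\delta_0$ shows that $\EH W=1+O(e^{-c_2N^{7/64}/2})$. Dividing gives the proposition.
\end{proof}

\section{Ratios and zeros}

\begin{proof}[Proof of Theorem \ref{ratios}]
Call the shifts \emph{separated} if the entries $z_1,z_2,\dots$ of $A\cup(-A')$ are at mutual distance at least $1/\cL$. We first explain how to reduce an estimate to this case. Replace $z_j$ by $z_j+j\tau$. We can choose $0<\tau_0\ll1/\cL$ at distance at least $1/\cL$ from all the numbers $|z_j-z_l|/|j-l|$. The new shifts are then separated whenever $|\tau|=\tau_0$. By the maximum principle in $\tau$, a bound for a holomorphic function at separated shifts extends to all shifts. The perturbation enlarges $C_0$ by a bounded amount and keeps all shifts, and the negatives of the numerator shifts, in $\cD$.

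For separated shifts, $e^{-\cL\Sigma\sw}\cY_\sw\ll\cL^{O(1)}$. Write $R=R(Z_M)$. Since $|R|^2$ is a ratio of the same kind, Lemma \ref{exact} with $\Phi=1$ and the reduction above give $\|R\|_2\ll\cL^{O(1)}$.

Next, $R=\prod r(\theta_a)$, where $r=r_1/r_2$ is a quotient of trigonometric polynomials of bounded degree. Both $r_2e^{im\theta}$ and $r_1e^{im\theta}$ lie in $E$ for all but $O(1)$ of the integers $m\in[0,N)$. So $rE\cap E$ has bounded codimension in $E$, and $\Delta(rE,E)\ll1$.

Assume now that the shifts are separated. By Lemma \ref{exact}, $R$ is represented by the measure $\sum_\sw e^{-\cL\Sigma\sw}\cY_\sw\,\delta_{(c,c')}$. Proposition \ref{condition} gives, for every $\xi$,
\begin{equation}\label{quenched} \E[R\mid\xi]=\sum_\sw e^{-\cL\Sigma\sw}\cY_\sw\exp\sum_{j\le K}\bigl(\rho_jc_jy_j+\rho_jc'_j\bar y_j-\rho_j^2c_jc'_j\bigr)+O(e^{-N^{1/10}}). \end{equation}
By Proposition \ref{arith}, the expectation of this is $\sum_\sw e^{-\cL\Sigma\sw}\cY_\sw H(\sigma,\sigma')+O(\cE)$.

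If the atoms of $\sigma$ and $\sigma'$ have positive real parts, then $\exp\iint\Psi=\exp(\sum_pq_p)/\cY_\sw$. In that case
\[ \cY_\sw H(\sigma,\sigma')=\prod_p\E e^{S_p}=\cR(A_\sw,A'_\sw;B,B'). \]
The outer terms then agree throughout $\cD$ by analytic continuation. This proves the theorem for separated shifts. Since $\E R(Z)-\operatorname{MT}$ is holomorphic in the numerator shifts, the general case follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pairs}]
Put $\ell(w)=(Z'/Z)(\hf+w)$ and $\eta=1/\cL$. Let $w,w'$ have real part $\eta$ and imaginary parts in $[-U/2,U/2]$. Differentiate Theorem \ref{ratios} in the numerator shifts using Cauchy's formula, and then set them equal to the denominator shifts. This gives
\[ \E\,\ell(w)\ll\cE,\qquad\E\,\ell(w)\ell(w')\ll\cE,\qquad\E\,\ell(w)\bar\ell(w')=J(w+w')+O(\cE). \]
In the first two cases $\operatorname{MT}=1$. In the third, the derivative of $\operatorname{MT}$ is computed in \cite[Theorem 2.5]{CS07}.

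By \eqref{fe}, $\ell(w)=-\cL-\bar\ell(-w)$. For an exponentially decaying holomorphic $f$, the residue theorem therefore gives
\[ \sum_\gamma f(\gamma)=\frac1{2\pi}\int_{\mathbb R}\Bigl(\cL f(x)+f(x-i\eta)\ell(\eta+ix)+f(x+i\eta)\bar\ell(\eta-ix)\Bigr)dx. \]
Apply this in both variables of $F$. The range $\max(|x|,|x'|)>U/2$ is negligible, because $|\ell|\le N/\eta$ and $J$ is polynomially bounded in $\cL$ and $x-x'$. So, up to $O(\cE)$,
\[ 4\pi^2\,\E\sum_{\gamma,\gamma'}F(\gamma,\gamma')=\iint\Bigl(\cL^2F(x,x')+\sum_\pm F(x\mp i\eta,x'\pm i\eta)J\bigl(2\eta\pm i(x-x')\bigr)\Bigr)dx\,dx'. \]
In the strip $0\le\Re z\le2\eta$, the only singularity of $J$ is a simple pole at $0$ with residue $\cL$. Moving the contours to the real axis gives the stated main term, together with $\frac{\cL}{2\pi}\int F(x,x)\,dx$. By the one-variable formula, the latter is $\E\sum_\gamma F(\gamma,\gamma)+O(\cE)$.
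\end{proof}

\section{Representations of the unitary group and real moments}

Fix a real $k>0$, and let $R=|\det(I-M)|^{2k}$. By \cite{KS},
\[ \cM_k:=\EH R=g_k\,G(N+1)G(N+2k+1)/G(N+k+1)^2. \]
By the asymptotic series for $\log G$, the ratio $\cM_k/(g_kN^{k^2})$ has an expansion in powers of $1/N$ whose coefficients are polynomials in $k$. Since $\|R\|_2^2=\cM_{2k}$, inequality \eqref{angles} shows that $R$ satisfies condition (1) for being represented. We must construct $\omega$.

\subsection{Interpolating the sum over swaps}
Let $t_m,t'_m$, for $m\ge1$, be indeterminates of weight $m$. For a partition $\kappa$ put $t_\kappa=\prod t_{\kappa_a}$. Set
\begin{equation}\label{ct} c_j=\frac1{\sqrt j}\Bigl(k+\sum_{m=1}^j\binom jmt_m\Bigr), \end{equation}
and define $c'_j$ likewise from $t'$. The map $\Phi\mapsto\Phi^\flat=\E\,\Phi(X+c',\bar X+c)$ is triangular. It is a bijection from polynomials in $(b,\bar b)$ to polynomials in $(t,t')$ that preserves the filtration by weight, and its inverse depends polynomially on $k$. Define a linear functional by
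\[ \cJ(\Phi^\flat)=\EH[R\Phi]/\cM_k. \]

Suppose for the moment that $k$ is an integer. Regard a polynomial $F(t,t')$ as a function of $x,x'\in\mathbb C^k$ through $t_m=\sum_a(x_a-1)^m$ and $t'_m=\sum_a(x'_a-1)^m$. Then $c_j=\sum_ax_a^j/\sqrt j$. For $F$ of weight at most $N/2$, Lemma \ref{exact} says that
\begin{equation}\label{Sigma} \cM_k\cJ(F)=\Sigma_N(F):=\lim_{z\to(1,\dots,1)}\ \sum_{z=x\sqcup u}\frac{F(x,1/u)\prod_bu_b^N}{\prod_{a,b}(1-x_a/u_b)}. \end{equation}
The sum is over the splittings of $z\in\mathbb C^{2k}$ into two lists of length $k$. The limit makes sense for any $F$ that is holomorphic near $(1,\dots,1)$ and symmetric in each list.

The next lemma is close to the calculations of \cite{CFKRS2,Dehaye}. We need it with uniformity in the weight.

\begin{lemma}\label{Jbound}
Let $i=|\kappa|+|\nu|$ with $1\le i\le N/4$. Then $|\cJ(t_\kappa t'_\nu)|\le(C_ki^3/N)^i$. For fixed $\kappa$ and $\nu$, it has an expansion in $N^{-i},N^{-i-1},\dots$ whose coefficients are polynomials in $k$.
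\end{lemma}
\begin{proof}
Let $s_\kappa$ and $s'_\nu$ be the Schur functions, written in terms of the power sums $t$ and $t'$. First let $k\ge i$ be an integer, and put $l_a=\kappa_a+k-a$ and $m_a=\nu_a+k-a$. Take $F=s_\kappa s'_\nu$ in \eqref{Sigma}, and use the bialternant formula and Laplace expansion. Up to sign, the sum is the determinant of the $2k$ functions
\[ (z-1)^{l_a},\qquad z^{N+2k-1-m_a}(z-1)^{m_a}\qquad(1\le a\le k) \]
at $z_1,\dots,z_{2k}$, divided by the Vandermonde determinant. Its limit is the determinant of their first $2k$ Taylor coefficients at $1$.

The integers in $[0,2k)$ other than the $l_a$ are $r_b=k-1+b-\kappa^*_b$, where $\kappa^*$ is the conjugate partition. So
\[ \Sigma_N(s_\kappa s'_\nu)=\pm\det\binom{N+2k-1-m_a}{r_b-m_a}=\pm\frac{\prod_a(N+2k-1-m_a)!}{\prod_b(N+2k-1-r_b)!}\det\frac1{(r_b-m_a)!}. \]
By Aitken's formula, the last determinant is $\pm f/(k^2-i)!$. Here $f$ counts the standard tableaux on the $k\times k$ square with $\nu$ and $\kappa^*$ removed from opposite corners. This is at most the count for the full square. Dividing by the case $\kappa=\nu=\emptyset$ gives
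\begin{equation}\label{schur} \cJ(s_\kappa s'_\nu)=\frac{e(k)}{\prod_{(a,b)\in\kappa}(N+k+a-b)\prod_{(a,b)\in\nu}(N+k+a-b)}, \end{equation}
where $e(k)$ is independent of $N$ and $|e(k)|\le k^{2i}$.

We now let $k$ be real. A polynomial of weight at most $i$ in $(b,\bar b)$ is a combination of irreducible characters $\chi_\varpi$ whose highest weights satisfy $\sum|\varpi_a|\le i$ \cite[\S4.1]{Sawin}. By \cite[\S6]{Ol},
\[ \frac{\EH[R\chi_\varpi]}{\cM_k}=(-1)^{\sum\varpi_a}\chi_\varpi(1)\prod_{a=1}^N\frac{\Gamma(k+a)\Gamma(k+N+1-a)}{\Gamma(k+a-\varpi_a)\Gamma(k+N+1-a+\varpi_a)}. \]
This is a rational function of $k$ whose poles lie in $k<i-N$. So \eqref{schur} holds for all $k>0$ with a rational function $e$. That function is independent of $N$, because its values at large integers are. Letting $N\to\infty$ shows that it has no poles. It is therefore a polynomial, of degree at most $2i$.

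Lagrange interpolation at $i,i+1,\dots,3i$ gives
\[ |e(k)|\le(2i+1)(3i)^{2i}(3i+k)^{2i}/i!^2\le(C_ki^2)^i. \]
Finally, $t_\kappa t'_\nu$ is a combination of products of Schur functions of total weight $i$. The coefficients are character values of symmetric groups, and their moduli sum to at most $|\kappa|!\,|\nu|!\le i^i$. Both claims now follow from \eqref{schur}.
\end{proof}

\subsection{The main term}
Write $F^{\le I}$ for the part of weight at most $I$ of a power series in $(t,t')$.

\begin{proof}[Proof of Theorem \ref{real}]
Let $\mathcal P$ be the polydisc $|t_m|,|t'_m|\le K^{-2m}$, for $1\le m\le K$. By Cauchy's formula on its distinguished boundary, the functional $F\mapsto\cM_k\cJ(F^{\le nK})$ is integration against a measure $\omega$. There are at most $4^i$ monomials of weight $i$. So by Lemma \ref{Jbound}, the terms of weight $i\le nK$ contribute at most
\begin{equation}\label{tail} \cM_k\,(4C_ki^3K^2/N)^i\le\cM_kN^{-i/6} \end{equation}
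to the total variation of $\omega$. On $\mathcal P$ we have $|c_j|,|c'_j|\le(k+1)/\sqrt j$ for $j\le K$. Hence the image of $\omega$ under \eqref{ct} represents $R$.

For a point of $\mathcal P$, let $\sigma$ be the image under $x\mapsto w=-\lambda^{-1}\log x$ of the measure
\[ \Bigl(k+\sum_{m\le K}\frac{t_m}{(x-1)^m}\Bigr)\frac{dx}{2\pi i(x-1)}\qquad\text{on }|x-1|=2K^{-2}, \]
and define $\sigma'$ likewise. These measures have total variation at most $k+1$ and are supported on $|w|\ll U^{-4}$. For them, \eqref{cj} agrees with \eqref{ct}. Propositions \ref{condition} and \ref{arith}, followed by \eqref{tail}, give for each fixed $I$
\begin{equation}\label{reduced} \E|Z(\hf)|^{2k}=\int H\,d\omega+O(\cE)=\cM_k\cJ(H^{\le I})+O(\cL^{O_k(1)-I/6}). \end{equation}

We separate the dependence on $\lambda$ by writing $H=\lambda^{k^2}\mathcal B\cA$, where
\[ \mathcal B=\exp\iint\log\frac{1-xx'}{-\log xx'}\,d\sigma\,d\sigma'. \]
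Thus $\cA$ is defined like $H$, with $z$ in place of $1-e^{-\lambda z}$ in $\Psi$. Put $v_m=\int w^md\sigma$ and $v'_m=\int w^md\sigma'$. Dilate $\sigma$ and $\sigma'$ by a complex parameter and take the Taylor series in that parameter. This gives
\[ \cA=\sum_{\kappa,\nu}\cA_{\kappa\nu}(k)\,v_\kappa v'_\nu, \]
convergent when grouped by $|\kappa|+|\nu|$, with coefficients depending only on $k$. For integer $k$ this is the Taylor series of $\cR(A,A';\emptyset,\emptyset)\prod(\alpha+\alpha')$, written in power sums.

Let $i=|\kappa|+|\nu|\le I$ and $F_{\kappa\nu}=\lambda^iv_\kappa v'_\nu\,\mathcal B$. This is a power series in $(t,t')$ with no terms of weight less than $i$. Its coefficients are polynomials in $k$, independent of $\lambda$. By Lemma \ref{Jbound} and the expansion of $\cM_k$,
\begin{equation}\label{poly} \cM_k\cJ(F_{\kappa\nu}^{\le I})=g_k\sum_{l=i}^I\cN_l(k)N^{k^2-l}+O(N^{k^2-I-1}) \end{equation}
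for certain polynomials $\cN_l$.

Suppose again that $k$ is an integer. Then $\Sigma_N(F_{\kappa\nu}-F_{\kappa\nu}^{\le I})\ll N^{k^2-I-1}$, by the maximum principle argument of \S4 applied at scale $1/N$. In the variables $x=e^{-\alpha}$, $x'=e^{-\alpha'}$, the number $\Sigma_N(F_{\kappa\nu})$ is the value at zero shifts of
\[ \sum_\sw e^{-N\Sigma\sw}\,\frac{v_\kappa(A_\sw)\,v_\nu(A'_\sw)}{\prod_{\alpha\in A_\sw,\ \alpha'\in A'_\sw}(\alpha+\alpha')}, \]
where $v_m(\cdot)$ is the $m$th power sum. By homogeneity it is a constant times $N^{k^2-i}$. So for $l>i$ the polynomial $\cN_l$ vanishes at every positive integer, and hence identically.

Write $\cN_{\kappa\nu}$ for $\cN_i$, and put
\begin{equation}\label{ci} \mathfrak c_i(k)=g_k\sum_{|\kappa|+|\nu|=i}\cN_{\kappa\nu}(k)\,\cA_{\kappa\nu}(k). \end{equation}
This is the formula of \cite[\S1.2]{CFKRS2}, with power sums in place of monomial symmetric functions. Insert \eqref{poly} into \eqref{reduced}, use $\lambda N=\cL$, and take $I$ large in terms of $k$ and $m$.
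\end{proof}

\section{Symplectic and orthogonal families}\label{sec-sd}

Take the data of \S\ref{families}. Let $N$ be the least integer with $N\ge U^2\cL$ such that $(-1)^N$ is the sign in $\mathcal X$. Define $\lambda$, $K$, $\rho_j$ and $y_j$ as before. We treat the gamma factor as one more Euler factor.

\begin{lemma}\label{gamma}
There are real numbers $h_j\ll U^3$ such that $h(w)=\sum_{j\le K}\rho_jh_je^{-j\lambda w}$ satisfies
\[ e^{h(-w)-h(w)}=\frac{\Gamma_\infty(-w)}{\Gamma_\infty(w)}\bigl(1+O(e^{-U/6})\bigr)\qquad(|\Re w|\le1/U,\ |\Im w|\le2U). \]
\end{lemma}
\begin{proof}
The function $\vartheta(w)=\log\Gamma_\infty(w)-\log\Gamma_\infty(-w)$ is odd and holomorphic for $|\Re w|\le1/4$. It is $O(|w|\log(2+|w|))$ there. Multiply it by $\exp(-(\lambda w)^{4\lceil U\rceil})$, and sum the translates of the product by $2\pi i\lambda^{-1}\mathbb Z$.

In the strip, $\Re(\lambda w)^{4\lceil U\rceil}\ge\hf|\lambda w|^{4\lceil U\rceil}$ whenever $|\lambda w|\ge1$. So the sum is $O(U^3)$ in the strip, and equals $\vartheta(w)+O(e^{-U})$ there for $|w|\le3U$. It is odd, periodic, and real on the real axis. Its Fourier series is therefore $\sum_{j\ge1}h_j(e^{-j\lambda w}-e^{j\lambda w})$, with $h_j$ real and $h_j\ll U^3e^{-j\lambda/4}$. For $|\Re w|\le1/U$, inserting $\rho_j$ and truncating at $K$ changes this series by $O(e^{-U/6})$.
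\end{proof}

To define the model, first sample the $a(p^m)$ and put $\by_j=y_j+\sqrt j\,h_j-m_j$. Then sample $M$ with density proportional to $W(\bb)$, from $USp(N)$ if $\epsilon=1$ and from $SO(N)$ if $\epsilon=-1$. Set
\[ Z(\hf+w)=e^{-h(w)}\det(I-e^{-\lambda w}M). \]
The zeros of $Z$ lie on the critical line. In the region of Lemma \ref{gamma}, $Z$ satisfies the functional equation of the family up to a factor $1+O(e^{-U/6})$.

\begin{proof}[Proof of Theorem \ref{selfdual}]
We follow the proof of Theorem \ref{ratios}. Now the shifts are called separated if the entries of $A\cup(-A)$ are at mutual distance at least $1/\cL$. The main term is holomorphic by \cite[\S2.5]{CFKRS}, so the substitution $\alpha_j\mapsto\alpha_j+j\tau$ again reduces us to this case.

For $S\subset A$, let $\sigma$ have mass $1$ at the entries of $A_S=(A\setminus S)\cup(-S)$ and mass $-1$ at those of $B$. Define $c_j$ by \eqref{cj}, and let $\cY_S$ be the continuation of $\exp\sum_{j\ge1}(c_jm_j+c_j^2/2)$. Explicitly, put $\mathsf z(w)=(1-e^{-\lambda w})^{-1}$ and let $\alpha_i$ run over $A_S$. Then $\cY_S$ is
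\[ \frac{\prod_{i<j}\mathsf z(\alpha_i+\alpha_j)\prod_{i<j}\mathsf z(\beta_i+\beta_j)}{\prod_{i,j}\mathsf z(\alpha_i+\beta_j)} \]
times $\prod\mathsf z(2\alpha_i)$ if $\epsilon=1$, and times $\prod\mathsf z(2\beta_j)$ if $\epsilon=-1$.

Let $R_0=R(Z_M)$, and put $\varepsilon_S=\prod_{\alpha\in S}(-1)^Ne^{-\cL\alpha}$. For even $N$ and $|B|\le N-2$, the ratios theorems \cite[Theorems 4.2 and 4.3]{CFZ} state that
\[ \EH R_0=\sum_S\varepsilon_S\cY_S. \]
The case of odd $N$ follows by adding a numerator with shift $0$, since the eigenangle density of $SO(N)$ is that of $SO(N-1)$ times $\det(I-M)/2$.

Adjoining denominators, as in Lemma \ref{exact}, gives
\[ \EH[R_0\Phi(\bb)]=\sum_S\varepsilon_S\cY_S\,\E\,\Phi(\bX+\bc),\qquad\bc=(c_1,\dots,c_K), \]
for $\Phi$ of weight at most $N/4$. As before, $\|R_0\|_2\ll\cL^{O(1)}$. Also $\Delta(rE,E)\ll1$, because $r$ is a rational function of $\cos\theta$ of bounded degree. Since $|\by|\le K^3$, Proposition \ref{condition} applies.

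Now multiply by the factors $e^{\mp h}$ in $R(Z)$. They are $e^{O(K^2)}$, so the error term remains negligible. In the main term they combine with the contribution $\exp\int h\,d\sigma$ of the $h_j$ to give $\prod_{\alpha\in S}e^{h(-\alpha)-h(\alpha)}$. Thus
\[ \E\,R(Z)=\sum_S\varepsilon_S\prod_{\alpha\in S}e^{h(-\alpha)-h(\alpha)}\cdot\cY_S\ \E\exp\sum_{j\le K}\bigl(\rho_jc_jy_j-\rho_jc_jm_j-\hf\rho_j^2c_j^2\bigr)+O(\cE). \]

To evaluate the last expectation, put
\[ S_p=\sum_m\frac{a(p^m)\hat\sigma(m\log p)}{p^{m/2}},\qquad q_p=\frac{\hat\sigma(\log p)^2+\epsilon\hat\sigma(2\log p)}{2p}. \]
The hypotheses on $a(p^m)$ give $e^{-q_p}\E e^{S_p}=1+O(p^{-5/4})$. The proof of Proposition \ref{arith} now applies. In it we use Lemma \ref{pnt} with $\psi=\rho^2$ for the first term of $q_p$, and with $\psi(u)=\rho(2u)$ and $z=2w$ for the second. The expectation is therefore
\[ \exp\Bigl(\frac12\iint\Psi(w+w')\,d\sigma\,d\sigma+\frac\epsilon2\int\Psi(2w)\,d\sigma\Bigr)\prod_pe^{-q_p}\E e^{S_p}+O(\cE). \]
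The product of this main term with $\cY_S$ equals $\cR(A_S;B)$ when the real parts are positive, and hence throughout $\cD$. Finally, Lemma \ref{gamma} gives
\[ \varepsilon_S\prod_{\alpha\in S}e^{h(-\alpha)-h(\alpha)}=\prod_{\alpha\in S}\mathcal X(\alpha)+O(\cE), \]
because $\mathcal X(\alpha)\ll1$ in our range by Stirling's formula. This proves the theorem.
\end{proof}

\end{document}
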